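\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\oM}{\overline{\mathrm M}}
\newcommand{\oA}{\overline{\mathrm A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title[The matroidal locus in the Igusa blowup]
{The Igusa blowup contains the\\ matroidal locus in genus at most 8}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  By a computer-aided theorem of \cite{ALT}, every graph of genus
  $g\le8$ has an integral edge-minimizing metric, and so the Torelli
  map extends to the normalized Igusa blowup $\oA_g^{\rm cent}$. We
  prove, without a computer, that every regular matroid of rank
  $g\le8$ has such a metric, and that its cone is itself a central
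  cone. Hence the Igusa, perfect cone and second Voronoi
  compactifications share the whole matroidal locus if and only if
  $g\le8$. We also find all regular matroids with a metric of type
  $E_6$, $E_7$ or $E_8$.
\end{abstract}

\maketitle

\section{Introduction}

The moduli space $\mathrm A_g$ of principally polarized abelian
varieties has three classical toroidal compactifications: the second
Voronoi compactification $\oA_g^{\rm vor}$, the perfect cone
compactification $\oA_g^{\rm perf}$, and the normalization
$\oA_g^{\rm cent}$ of Igusa's blowup \cite{Ig}. The Torelli map extends
to a morphism from $\oM_g$ to each of the first two, and they agree
near its image. When does the third one agree with them?

The question is combinatorial. Let $\Lambda$ be a lattice of rank $g$.
A \emph{unimodular system} is a spanning set $U\subset\Lambda$ of
nonzero vectors, taken up to sign, such that every basis of
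$\Lambda_\bR$ contained in $U$ is a basis of $\Lambda$. Such systems
correspond to simple regular matroids. The subsystems of the root
system $A_g$ are called \emph{graphic}. The nonzero classes of the
edges (\emph{coedges}) in the cohomology $H^1(\Gamma,\bZ)$ of a graph
form a \emph{cographic} system. The cones
$\sigma(U)=\sum_{u\in U}\bR_{\ge0}\,u^2$ and their faces are the
\emph{matroidal cones}. They define a partial compactification
$\oA_g^{\rm mat}$, the \emph{matroidal locus}. The \emph{central cones},
which define $\oA_g^{\rm cent}$, form the normal fan of the convex hull
of the positive definite integer-valued quadratic forms on $\Lambda$.
Following \cite{AB}, we call such a form $q$ a \emph{$\bZ$-emm}
(integral edge-minimizing metric) of $U$ if $q(u)=1$ for all $u\in U$.
It makes $\Lambda$ a root lattice, whose type is the \emph{type} of $q$.

The following was known.

\medskip\noindent
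(1) Namikawa \cite{Na} conjectured that
$\oM_g\dashrightarrow\oA_g^{\rm cent}$ is a morphism. Alexeev and
Brunyate \cite{AB} showed that it is regular at a stable curve exactly
when the cone of the dual graph is \emph{contained in} a central cone,
and that this amounts to the existence of a $\bZ$-emm. They matched the
types $A_g$ and $D_g$ with embeddings in the sphere and in
$\mathbb{RP}^2$, and found graphs with no $\bZ$-emm in every genus
$g\ge9$.

\medskip\noindent
(2) Alexeev, Livingston, Tenini et al.\ \cite{ALT} proved that a
loopless 2-connected graph of genus $g=6,7,8$ which does not embed in
$\mathbb{RP}^2$ has a $\bZ$-emm of type $E_g$. Thus Namikawa's
conjecture holds for $g\le8$. In genus 8 the proof is a computer search
through 2394 graphs.

\medskip\noindent
(3) Melo and Viviani \cite[Theorem A]{MV}, extending the cographic case
treated in \cite{AB}, proved that the cones common to the perfect and
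second Voronoi fans are the matroidal ones. In particular, every
unimodular system is the set of minimal vectors of a \emph{real}
positive definite form. They observed that by (1) the matroidal locus is
not an open subset of $\oA_g^{\rm cent}$ for $g\ge9$, and otherwise left
the comparison with the central cones open.

\medskip
We strengthen (2) in two ways: we pass from graphs to all regular
matroids, and from containment in a central cone to equality.

\begin{theorem}\label{thm:main}
  Let $U$ be a unimodular system of rank $g\le8$. Then $U$ has a
  $\bZ$-emm, its $\bZ$-emms affinely span the space of real quadratic
  forms equal to $1$ on $U$, and $\sigma(U)$ is a central cone.
\end{theorem}

\begin{theorem}\label{thm:E}
  A unimodular system of rank $g=6,7$ or $8$ has a $\bZ$-emm of type
  $E_g$ if and only if it is not the graphic system of $K_{g+1}$ minus
  a (possibly empty) matching. In particular, every graph of genus
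  $g=6,7$ or $8$ has a $\bZ$-emm of type $E_g$.
\end{theorem}

\begin{corollary}
  The identity of $\mathrm A_g$ extends to an open embedding
  $\oA_g^{\rm mat}\subset\oA_g^{\rm cent}$ if and only if $g\le8$. In
  this range the matroidal cones are exactly the cones common to the
  three classical fans, and the three extended Torelli maps are one and
  the same map to the common open subset $\oA_g^{\rm mat}$.
\end{corollary}

The corollary is immediate from Theorem~\ref{thm:main}, (1) and (3). We
do not use (2), so we also obtain a proof of it by hand. The idea of
applying Seymour's decomposition to compare fans is taken from
\cite{MV}, and the use of cycle double covers from \cite{AB}.

Section~\ref{sec:red} reduces Theorem~\ref{thm:main} to highly connected
trivalent graphs, by gluing lattices inside $E_8$.
Section~\ref{sec:cycles} describes the $\bZ$-emms of such a graph in
terms of its contractions. Sections \ref{sec:4}, \ref{sec:5} and
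\ref{sec:6} treat girth 4, 5 and 6. Theorem~\ref{thm:E} is proved in
Section~\ref{sec:E}.

\section{Reduction to trivalent graphs}\label{sec:red}

For a form $q$ we write $(x,y)=q(x+y)-q(x)-q(y)$ and $|x|^2=2q(x)$. The
standard basis of $\bR^n$ is $\eps_1,\dots,\eps_n$, and
$\one_A=\sum_{i\in A}\eps_i$. We use basic facts on root lattices freely
\cite{CS}. In particular, every irreducible root lattice of rank $\le8$
embeds in $E_8$. If $U$ is \emph{connected}, i.e.\ not a direct sum,
then all its $\bZ$-emms have irreducible type.

\subsection{A criterion}

Let $I(U)$ be the space of real quadratic forms vanishing on $U$, and
let $S(U)\subset I(U)$ be spanned by the differences of $\bZ$-emms. Call
$U$ \emph{full} if it has a $\bZ$-emm and $S(U)=I(U)$. We apply the same
terms to a graph through its cographic system. We will prove:

\begin{proposition}\label{prop}
  Let $U$ be a maximal unimodular system of rank $g\le8$.
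  \begin{enumerate}
  \item[(a)] $U$ is full.
  \item[(b)] For each $e\in U$ there is a form $q_e$, induced by an
    embedding $\Lambda\subset E_8$, with $q_e(e)=2$ and $q_e=1$ on
    $U\setminus e$.
  \end{enumerate}
\end{proposition}

Theorem~\ref{thm:main} then follows from the next lemma.

\begin{lemma}\label{lem:crit}
  Suppose that Proposition~\ref{prop} holds in rank $g$, and let $U$ be
  any unimodular system of rank $g$. Then $U$ is full,
  $\dim I(U)=\binom{g+1}2-|U|$, and $\sigma(U)$ is a central cone. For
  every $u\in\Lambda$ outside $\pm U$, some $\bZ$-emm of $U$ has
  $q(u)\ne1$.
\end{lemma}

\begin{proof}
  Take a maximal system $U'\supset U$ and a $\bZ$-emm $q$ of $U'$. The
  forms $q_e-q$, $e\in U'$, are dual to the tensors $e^2$, which gives
  the dimension. The space $I(U)$ is spanned by $I(U')$ and the $q_e-q$
  with $e\notin U$, so $U$ is full.

  Among the positive definite integral forms, the $\bZ$-emms of $U$ are
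  those which minimize the pairing with $\sum_{e\in U}e^2$. So they span
  a face of the convex hull. Its normal cone $\tau$ is central and
  contains $\sigma(U)$. Any $Y\in\tau$ annihilates $S(U)=I(U)$, hence
  $Y=\sum_{e\in U}c_ee^2$, and $c_e=\langle q_e-q,Y\rangle\ge0$. Thus
  $\tau=\sigma(U)$. Finally, if all $\bZ$-emms equal 1 at $u$, then
  $u^2\in\tau=\sigma(U)$, which forces $u\in\pm U$.
\end{proof}

We prove Proposition~\ref{prop} by induction on $g$. So
Lemma~\ref{lem:crit} is available in all ranks less than $g$.

\subsection{Gluing inside $E_8$}

\begin{lemma}\label{lem:hyp}
  An irreducible simply laced root system $R$ is not contained in a
  union of two hyperplanes $H_1\cup H_2$ of its span.
\end{lemma}

\begin{proof}
  Let $X$ be the span of $R\setminus H_1$. If a root $b\in H_1$ is not
  orthogonal to some $a\in R\setminus H_1$, then one of $a\pm b$ is in
  $R\setminus H_1$, so $b\in X$. Thus $R\subset X\cup X^\perp$, and $X$
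  is the whole space. Hence there are roots $a\notin H_1$, $b\notin H_2$
  with $(a,b)\ne0$. One of $a$, $b$, $a\pm b$ is a root outside
  $H_1\cup H_2$.
\end{proof}

\begin{lemma}\label{lem:glue}
  Let $\Lambda=\Lambda_1+\Lambda_2$ have rank $\le8$. Let $q_1,q_2$ be
  forms on $\Lambda_1,\Lambda_2$ induced by embeddings in $E_8$. Suppose
  that they agree on $\Lambda_0=\Lambda_1\cap\Lambda_2$, and make it one
  of
  \[ A_1,\quad A_2,\quad A_3,\quad A_4,\quad 2A_1,\quad\langle4\rangle.\]
  Then some embedding $\Lambda\subset E_8$ induces both $q_1$ and $q_2$.
\end{lemma}

\begin{proof}
  The Weyl group of $E_8$ is transitive on the isometric embeddings of
  each listed lattice, so we may assume that the two embeddings agree on
  $\Lambda_0$. The roots orthogonal to $\Lambda_0$ form a system $R$ of
  type $E_7$, $E_6$, $D_5$, $A_4$, $D_6$, $D_7$ respectively, which spans
  $\Lambda_0^\perp$. Let $V_i$ be the projection of $(\Lambda_i)_\bR$ to
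  $\Lambda_0^\perp$. The combined map $\Lambda\to E_8$ is injective if
  $V_1\cap V_2=0$.

  Suppose $0\ne z\in V_1\cap V_2$. By the bound on the rank,
  $V_1+V_2\ne\Lambda_0^\perp$. Lemma~\ref{lem:hyp} gives a root
  $\rho\in R$ outside $V_1+V_2$ with $(\rho,z)\ne0$. The reflection
  $s_\rho$ fixes $\Lambda_0$, and
  $s_\rho V_1\cap V_2=V_1\cap V_2\cap\rho^\perp$ has smaller dimension.
  Compose the first embedding with $s_\rho$ and repeat.
\end{proof}

\subsection{Graphic systems, $R_{10}$, and sums}

Call $U$ a \emph{sum} if $U=U_1\cup U_2$ for unimodular systems $U_i$ in
sublattices $\Lambda_i$ of smaller rank, such that
$\Lambda_0=\Lambda_1\cap\Lambda_2$ has rank $k\le2$ and both $U_i$ meet
it in the same copy of the root system $A_k$. Any two unimodular systems
joined in this way form a unimodular system \cite{Br,DG}. By Seymour's
theorem \cite{Se}, in the language of \cite{DG}, a maximal system is
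graphic, cographic, the system $R_{10}$, or a sum. A maximal system is
connected, since a vector $u_1+u_2$ can be added to $U_1\oplus U_2$.

\smallskip
\emph{Graphic systems.} Here $\Lambda=\{x\in\bZ^{g+1}:\sum x_i=0\}$ and
$U=\{\eps_i-\eps_j\}$. The form $q_A=\frac12\sum x_i^2$ is a $\bZ$-emm,
and $I(U)=0$. For $e=\eps_i-\eps_j$ take $q_e=q_A-x_ix_j$. In the
coordinates $x_i-x_j$ and $x_l$ ($l\ne i,j$) this is the lattice
$D_g\subset\bZ^g$ of vectors with even sum, which embeds in $E_8$.

\smallskip
\emph{The system $R_{10}$.} It consists of the vectors $\eps_i-\eps_j$
($i\le3<j$) and $e=(1,1,1,-1,-1,-1)$ in the lattice $A_5$. Its
automorphism group is transitive, so $q_e=q_A-x_1x_2$ proves (b). The
six forms $q_A-x_i(x_j+x_l)$, with $\{i,j,l\}=\{1,2,3\}$ or $\{4,5,6\}$,
equal 1 on $U$. They are positive definite: for $i=1$ and $s=x_2+x_3$,
\[ 2q\ \ge\ x_1^2-2x_1s+\tfrac12s^2+\tfrac13(x_1+s)^2, \]
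which is positive unless $x_1=s=0$, and in that case $q=q_A$. These six
$\bZ$-emms are affinely independent. The squares of the ten vectors are
independent by (b), so $\dim I(U)=5$, and (a) follows.

\smallskip
\emph{Sums.} If $U$ is a maximal sum, then $U_1,U_2$ are maximal and
$k=1$ or $2$. For $e\in U_1\setminus\Lambda_0$, apply
Lemma~\ref{lem:glue} to the form $q_e$ of $U_1$ and a $\bZ$-emm of
$U_2$, and similarly for $e\in U_2\setminus\Lambda_0$. For
$e\in\Lambda_0$, apply it to the two forms $q_e$, which make $\Lambda_0$
equal to $\langle4\rangle$ or $2A_1$. This proves (b).

By the same lemma, every pair of $\bZ$-emms of $U_1$ and $U_2$ extends
to $U$. So $S(U)$ maps onto $I(U_1)\oplus I(U_2)$. The kernel of this
restriction map on $I(U)$ is $(V_1\otimes V_2)^*$, where
$V_i=(\Lambda_i/\Lambda_0)_\bR$. Thus (a) results from the following.

\begin{lemma}
  Let $L_1,L_2$ be irreducible root lattices of rank $>k$ with a common
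  sublattice $A_k$, $k=1,2$, such that $L_1\oplus_{A_k}L_2$ has rank
  $\le8$. Call a positive definite integral form on it which extends the
  two given forms a \emph{gluing}. Then the differences of gluings span
  $(V_1\otimes V_2)^*$.
\end{lemma}

\begin{proof}
  If both lattices have type A, write them in two sets of coordinates
  with $k+1$ in common. Then $q_A$ is a gluing, and so is $q_A-x_ix_j$
  whenever $i$ belongs only to the first set and $j$ only to the second.
  The products $x_ix_j$ span.

  In general, let $N\subset V_1\otimes V_2$ be the annihilator of the
  differences. Suppose that $N\ne0$ and that $L_2$ has type D or E. The
  group $G$ of isometries of $L_2$ fixing $A_k$ pointwise preserves $N$.
  We claim that $V_2=A_k^\perp$ is a sum of pairwise non-isomorphic
  absolutely irreducible modules for some subgroup of $G$, and that each
  summand contains a vector $z\ne0$ in the span of a sublattice
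  $L_2'\supset A_k$ of type $A_3$ or $A_4$.

  Unless $k=2$ and $L_2=D_n$, the space $V_2$ is spanned by the roots in
  it. Take their reflection group, and decompose $V_2$ by the
  irreducible components of this root system. Let $z$ be a root of a
  component. By Lemma~\ref{lem:hyp}, some root of $L_2$ is orthogonal
  neither to $z$ nor to $A_k$. Together with $A_k$ and $z$ it generates
  an irreducible root lattice of rank $\le k+2$ containing
  $A_k\oplus A_1$, which must be $A_{k+2}$. If $k=2$ and $L_2=D_n$, put
  $A_2$ in the first three coordinates. For $n\ge5$ there is just one
  more summand, the trivial one spanned by $z=\eps_1+\eps_2+\eps_3$, and
  $z$ lies in the span of $D_3=A_3$. For $n=4$ the triality group acts
  on $V_2$ by its reflection representation, and the same $z$ serves.
  This proves the claim.

  By Schur's lemma, $N$ contains a tensor $u\otimes z\ne0$ with $z$ as
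  in the claim. A gluing of $L_1$ and $L_2'$ is an irreducible root
  lattice, so by Lemma~\ref{lem:glue}, with $\Lambda_0=L_2'$, it extends
  to a gluing of $L_1$ and $L_2$. Hence $u\otimes z$ annihilates the
  differences of gluings of $L_1$ and $L_2'$. We may therefore replace
  $L_2$ by $L_2'$. After treating $L_1$ in the same way, we contradict
  the first paragraph.
\end{proof}

\subsection{Cographic systems}

Let $U$ be maximal and cographic, but neither graphic nor a sum. Then
$g\ge4$. Resolving a vertex only adds coedges, so $U$ comes from a
connected trivalent graph $\Gamma$. A minimal cut with at most three
edges separating two cycles would exhibit $U$ as the sum of the systems
obtained by contracting either side. So one side of any cut with at most
three edges is a forest, and counting edges gives:
\begin{equation}\label{eq:cut}
  \text{every cut of $\Gamma$ with at most three edges is the star of a
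  vertex.}
\end{equation}
In particular $\Gamma$ has girth at least 4. It has $2g-2\le14$
vertices, so the girth is 4 or 5, or else $\Gamma$ is the Heawood graph,
of girth 6.

Let us deduce (b) for $U$ from (a) for all maximal systems of rank $g$.
We need the following remark on roots:
\begin{equation}\label{eq:two}
  e=a+b=a'+b',\quad a'\ne a,b\quad\Longrightarrow\quad
  q(e)=(a,a')+(b,a')\le2.
\end{equation}
At the two ends of an edge $e$ we have $e=a+b=-c-d$. Replacing $e$ by
$e'=a+c$ gives the system of another trivalent graph. By \eqref{eq:cut},
$e'\ne0$ and $e'\notin\pm U$. Let $U'$ be a maximal system containing
the new one. Then $e\notin U'$, because $U$ is maximal. By the theorem
of Melo and Viviani, some real form equals 1 on $U'$ and exceeds 1 at
$e$. As $U'$ is full, one of its $\bZ$-emms has $q(e)\ne1$. By
\eqref{eq:two} this is the required form $q_e$.

It remains to prove that \emph{a trivalent graph $\Gamma$ of genus
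$4\le g\le8$ satisfying \eqref{eq:cut} is full}. We fix such a graph
until the end of Section~\ref{sec:6}.

\section{Contracting short cycles}\label{sec:cycles}

A \emph{cycle} is an oriented simple closed path. We regard cycles, and
all elements of $H_1$, as linear forms on $H^1$.

\subsection{Covers}

Let $X$ be a loopless 2-connected graph of genus $h$. A \emph{cover} of
$X$ is a list of nonzero elements $f_1,\dots,f_m\in H_1(X,\bZ)$ with
coefficients $0,\pm1$, which span $H_1(X,\bR)$ and use every edge
exactly twice. It defines the $\bZ$-emm $\frac12\sum f_i^2$. Every
$\bZ$-emm of type A or D arises in this way, from its standard
coordinates. The next lemma is essentially in \cite[Section 4]{AB}; see
also \cite{Sl}.

\begin{lemma}\label{lem:cover}
  Either $m=h$ and the lattice is $D_h$, or $m=h+1$, the lattice is
  $A_h$, the graph is planar, and $\sum f_i=0$ after changing signs. If
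  $X$ is not planar, every $f_i$ is a cycle. The face boundaries of a
  cellular embedding of $X$ in $S^2$ or $\mathbb{RP}^2$ split into
  cycles which form a cover.
\end{lemma}

\begin{proof}
  In the coordinates $f_i$ the coedges are vectors $\pm\eps_i\pm\eps_j$,
  forming a connected signed graph on $m$ vertices. They generate $D_m$
  or, after changing signs, $A_{m-1}$. In the second case the system is
  graphic, so $X$ is planar by Whitney's theorem. Splitting the $f_i$
  into cycles gives another cover, so for nonplanar $X$ no proper
  splitting is possible.

  The faces of an embedding span $H_1(X,\bR)$, since both surfaces have
  $b_1=0$. If a face ran through an edge in both directions, a two-sided
  simple closed curve would cross $X$ just once. Such a curve separates
  the surface, and the edge would be a bridge. So the boundaries split
  into cycles without cancellation.
\end{proof}

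For a cover by cycles, the coedges at a vertex of degree $k$ are, after
changing the signs of the coordinates,
$\eps_1-\eps_2,\dots,\eps_k-\eps_1$. Indeed, each cycle through the
vertex uses two of them, and their only relation is that their sum is
zero.

\subsection{Extending over one cycle}

Let $\alpha$ be a cycle of length $k\le5$ in $\Gamma$, and let
$K_\alpha$ be the graph left after deleting its vertices. The cycle has
no chords, and $K_\alpha$ is connected by \eqref{eq:cut}, of genus
$g-k$. We call the $k$ edges between $\alpha$ and $K_\alpha$ the
\emph{legs}. They generate a lattice $T_\alpha$ of rank $k-1$ in
$H^1(\Gamma/\alpha)=\ker\alpha$. The graph $\Gamma/\alpha$ is loopless
and 2-connected, and so is $\Gamma/\alpha/\beta$ if $\beta$ is a
disjoint cycle of length $\le5$. A form vanishing on $\ker\alpha$ is
divisible by $\alpha$, so
\[ M_\alpha:=\ker\big(I(\Gamma)\to I(\Gamma/\alpha)\big)
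   =\alpha\cdot H_1(K_\alpha,\bR). \]

Let $a_1,\dots,a_k$ be the legs in their order along $\alpha$. The
coedges of $\alpha$ have the form $x+h_j$, with $h_j=a_1+\dots+a_j$ and
$h_k=0$. Let $X$ be $\Gamma/\alpha$ or $\Gamma/\alpha/\beta$, let
$L=H^1(X,\bZ)$, and let $q$ be a $\bZ$-emm of $X$ for which
$T_\alpha\simeq A_{k-1}$. For $k=4$ this condition is automatic, since
$T_\alpha$ is irreducible of rank 3.

Write $A_{k-1}$ in coordinates indexed by a set $F_\alpha$ of size $k$.
The legs are the arcs of an oriented $k$-gon on $F_\alpha$, in some
order. As $j$ goes around, each coordinate of $h_j$ rises once and falls
once. So there is a proper nonempty subset $A_0\subset F_\alpha$ such
that all $\one_{A_0}+h_j$ have entries $0,1$. These vectors have equal
length. Reversing $\alpha$ replaces $A_0$ by its complement, and we
always arrange that $|A_0|\le2$. We say that $q$ is \emph{aligned} at
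$\alpha$ if the two cyclic orders of the legs agree up to reversal, so
that $|A_0|=1$.

An extension of $q$ to $L\oplus\bZ x$ with $q(x)=1$ is determined by the
projection $p$ of $x$ to $L_\bR$. It is a $\bZ$-emm exactly when
\[ p\in L^*,\qquad |p|^2<2,\qquad
   (p,t)=(\one_{A_0},t)\ \text{ for all } t\in T_\alpha. \]
We call such a vector $p$ a \emph{position} for $\alpha$.

\begin{lemma}\label{lem:ext}
  Every $\bZ$-emm of $X$ with $T_\alpha\simeq A_{k-1}$ extends over
  $\alpha$.
\end{lemma}

\begin{proof}
  The projection of $\one_{A_0}$ to $(T_\alpha)_\bR$ has norm at most
  $6/5$, so it makes $T_\alpha\oplus\bZ x$ an irreducible root lattice.
  Glue this lattice to $L$ along $T_\alpha$ by Lemma~\ref{lem:glue}.
\end{proof}

When $X$ has genus $n\le6$ we will use the following positions.

\smallskip\noindent
(A) $L=A_n$. For each set $A$ of coordinates with $A\cap F_\alpha=A_0$,
the projection $p_A$ of $\one_A$ is a position.

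\smallskip\noindent
(D) $L=D_n$ and $X$ is not planar. By Lemma~\ref{lem:cover}, $F_\alpha$
is a set of $k$ of the coordinates. The \emph{spinors}, with entries
$\frac12$ on $A_0$, $-\frac12$ on $F_\alpha\setminus A_0$ and arbitrary
entries $\pm\frac12$ elsewhere, are positions. If $A_0=\{i\}$, so is
$\eps_i$.

\smallskip\noindent
(E) $L=E_6$ and $k=4$. Write $L_\bR=\bR^5\oplus\bR\omega$ with
$|\omega|^2=4/3$. The minimal vectors of $L^*$ are $\eta\omega$,
$\eta(\pm\eps_i-\omega/2)$ and $\eta(s+\omega/4)$, where $\eta=\pm1$ is
the \emph{class} and $s\in\{\pm\frac12\}^5$ has an even number of minus
signs. Two of them satisfy $(p,p')\equiv\eta\eta'/3\pmod\bZ$. All
subsystems $A_3$ of $E_6$ are conjugate, so we may take $T_\alpha=D_3$
in the first three coordinates. The components of the positions in
$T_\alpha^\perp$ are then $\pm\eps_4/2\pm\eps_5/2+\eta\omega/4$ if $q$
is aligned, with $\eta$ determined by the product of the two signs, and
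$-\eta\omega/2$ otherwise. Both classes occur.

\smallskip
Call $q$ \emph{suitable} for $\alpha$ if we are in case (A), or in case
(D) or (E) with $q$ aligned.

\begin{lemma}\label{lem:pos}
  Let $X$ have genus $\le6$. If $q$ is suitable, the listed positions
  affinely span a translate of $T_\alpha^\perp$. If $k=4$, a suitable
  $q$ exists.
\end{lemma}

\begin{proof}
  In case (A) the differences include the projections of all $\eps_j$,
  $j\notin F_\alpha$. In case (D) they span these $\eps_j$ and
  $\one_{F_\alpha}$. In case (E) there are four affinely independent
  points.

  Let $k=4$. If $X$ is planar, use type A. Otherwise $a_1+a_3$ is not a
  coedge: if it were, then by \eqref{eq:cut} the legs $a_1,a_3$ would
  meet, and applying \eqref{eq:cut} again would give $\Gamma=K_{3,3}$,
  for which $X$ is planar. By Lemma~\ref{lem:crit} some $\bZ$-emm of $X$
  has $q(a_1+a_3)\ne1$. It is aligned, and of type D or $E_6$.
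\end{proof}

\subsection{Two disjoint cycles}

\begin{lemma}\label{lem:move}
  Let $\alpha,\beta$ be disjoint cycles with $|\alpha|\le|\beta|=5$, or
  two disjoint hexagons of the Heawood graph. Then $\Gamma/\beta$ has a
  cover by cycles which includes $\alpha$, and $\Gamma$ has two
  $\bZ$-emms with difference $\alpha\beta$.
\end{lemma}

\begin{proof}
  Let $K$ be obtained from $K_\beta$ by removing pendant trees. If
  $|\beta|=5$, then $K$ has genus $\le3$. It has no bridge, since by
  \eqref{eq:cut} each side would need three legs. So $K$ is a circle, or
  a subdivision of the theta graph, of $K_4$, or of the \emph{necklace}
  (a square with two opposite edges doubled). In the Heawood case
  $K_\beta$ has girth 6, six vertices of degree 2 and two of degree 3.
  So it is a theta graph with three paths of length 3, and
  $\Gamma/\beta$ is loopless, 2-connected and nonplanar.

  We embed $K$ in $S^2$ or $\mathbb{RP}^2$ so that $\alpha$ is a face
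  and some other face meets all vertices of degree 2. Note that placing
  a crosscap on an edge of a plane graph \emph{merges} the two faces
  along it. The circle is clear.
  \begin{itemize}
  \item In the theta graph, merge the two faces other than $\alpha$.
  \item If $\alpha$ is a triangle of $K_4$, one of its edges is not
    subdivided. Merge the two faces which avoid this edge. If $\alpha$
    is a quadrilateral of $K_4$, at most one of its edges is subdivided.
    Use the embedding in $\mathbb{RP}^2$ whose faces are the three
    quadrilaterals.
  \item If $\alpha$ is a digon of the necklace, merge the two
    quadrilateral faces. If $\alpha$ is a quadrilateral, make it a face.
    The other quadrilateral face misses at most one subdivided edge;
    if it does, merge it with the digon containing that edge.
  \end{itemize}
  Draw the pendant trees, the legs and the contracted vertex inside the
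  distinguished face. Lemma~\ref{lem:cover} now gives a cover
  $f_1=\alpha,f_2,\dots,f_m$ of $\Gamma/\beta$ by cycles, with $m\le8$.

  Lift $f_i$ to a cycle $\tilde f_i$ of $\Gamma$, closing it up when
  necessary by an arc that follows the orientation of $\beta$. Put
  \[ q=\frac12\sum_{i=1}^m\Big(\tilde f_i-\frac\beta2\Big)^2
       +\frac{8-m}8\,\beta^2
      =\frac12\sum_{i=1}^m\tilde f_i(\tilde f_i-\beta)+\beta^2 . \]
  Each $\tilde f_i$ takes the values $0,1$ on the edges of $\beta$, so
  $q=1$ on all coedges. Since $\sum\tilde f_i$ is a multiple of $\beta$
  modulo 2, the form is integral. Both facts persist if $\tilde f_1$ is
  replaced by $\alpha+\beta$, which changes $q$ to $q+\alpha\beta$.

  For $m\le7$ both forms are positive definite. If $m=8$, then
  $\Gamma/\beta$ is planar, so $|\beta|=5$. Orient the $f_i$ with
  $\sum f_i=0$. Five of them are closed up by proper arcs, so
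  $\sum\tilde f_i=r\beta$ with $1\le r\le4$. Reversing $\beta$ changes
  $r$ to $5-r$, so assume $r\le2$. The eight linear forms under the
  squares add up to $(r-4)\beta$ for $q$, and to $(r-3)\beta$ for
  $q+\alpha\beta$. Hence they span $H_1(\Gamma,\bR)$ in both cases.
\end{proof}

\begin{lemma}\label{lem:two}
  Let $g=8$, and let $\alpha,\beta$ be disjoint cycles with
  $|\alpha|\le|\beta|\le5$. Then $M_\alpha\subset S(\Gamma)$.
\end{lemma}

\begin{proof}
  The graph $W=\Gamma/\alpha/\beta$ has genus 6. We choose a $\bZ$-emm
  $q$ of $W$ suitable for $\alpha$. If $W$ is planar, take type A. If
  $W$ is nonplanar and $|\beta|=4$, use Lemma~\ref{lem:pos}. If $W$ is
  nonplanar and $|\beta|=5$, drop $\alpha$ from the cover in
  Lemma~\ref{lem:move}. This gives a cover of $W$, which consists of
  cycles by Lemma~\ref{lem:cover}. At a trivalent vertex a cover uses
  each pair of edges once, so consecutive legs of $\alpha$ lie on a
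  common cycle, and $q$ is aligned. In every case the list (A), (D) or
  (E) applies to $\beta$ as well. We write $x',C_0,p'$ for its data.

  The $\bZ$-emms of $\Gamma$ extending $q$ are given by positions $p,p'$
  and an integer $t=(x,x')$ such that
  \begin{equation}\label{eq:pd}
    \big(t-(p,p')\big)^2<(2-|p|^2)(2-|p'|^2).
  \end{equation}
  Call $p,p'$ \emph{compatible} if such a $t$ exists. Let $Y$ be a
  linear function on quadratic forms which vanishes on $S(\Gamma)$. Up
  to an additive constant, its value on these extensions is
  \begin{equation}\label{eq:Y}
    (p,y)+(p',y')+ct
  \end{equation}
  for some $y,y'\in H^1(W,\bR)$ and $c=Y(\alpha\beta)$. This expression
  must be constant. For $\lambda\in H_1(K_\alpha)$ we have
  $Y(\alpha\lambda)=\lambda(y)+c\lambda(x')$, so we need $c=0$ and
  $y\in(T_\alpha)_\bR$. By Lemma~\ref{lem:pos}, the latter holds if
  $(p,y)$ is constant on the listed positions. Lemma~\ref{lem:move}
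  gives $c=0$ if $|\beta|=5$.

  \emph{Case} (D). For $p=\eps_i$ and any spinor $p'$ we have
  $(p,p')=\pm\frac12$, and \eqref{eq:pd} has two solutions. So $c=0$,
  and $(p',y')$ is constant on spinors. Since $|\beta|<6$, the spinors
  $p'$ have a free sign. So for any spinor $p$ we can make $(p,p')$ an
  integer, and then $p,p'$ are compatible. Thus $(p,y)$ is constant.

  \emph{Case} (E). All pairs are compatible, with
  $t=(p,p')-\eta\eta'/3$. Average \eqref{eq:Y} over the positions of
  classes $\eta,\eta'$, and take the coefficient of $\eta\eta'$. It
  equals $c\big(\mu(\omega,\omega')/4-1/3\big)$, where $\omega'$ is the
  vector $\omega$ for $\beta$, and $\mu=\frac14$ or $-\frac12$. Since
  $|\mu(\omega,\omega')/4|\le1/6$, we get $c=0$. Hence $(p,y)$ is
  constant.

  \emph{Case} (A). Put $d(A)=14-|A|(7-|A|)$, which is $8,4,2,2,4$ for
  $|A|=1,\dots,5$. For $p_A$, $p_C$ and $t=|A\cap C|-n$, condition
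  \eqref{eq:pd} reads
  \[ \big(|A||C|-7n\big)^2<d(A)\,d(C). \]
  The position $p_{C_0}$ is compatible with every $p_A$. Indeed, the
  left side can be made $\le9$, and the right side is $\ge16$ unless
  $|C_0|=2$ and $|A|=3,4$, in which case we get $1<8$. So it suffices to
  prove $c=0$, and we may assume $|\alpha|=|\beta|=4$.

  If $|A_0|=1$ or $|C_0|=1$, then $n=0$ and $n=1$ both work for
  $(A_0,C_0)$, so $c=0$. Let $|A_0|=|C_0|=2$. We have
  $F_\alpha\ne F_\beta$. Otherwise $T_\alpha=T_\beta$, and the six
  vertices outside $\alpha\cup\beta$ span a graph with $b_1=3$; it has
  at least eight edges, so at most two edges leave it, against
  \eqref{eq:cut}. Choose $i\in F_\alpha\setminus F_\beta$. Let
  $C_1=C_0\cup\{i\}$, and let $A'$ be $A_0$ together with the three
  coordinates outside $F_\alpha$. The pairs
  \[ (A_0,C_0),\quad(A_0,C_1),\quad(A',C_0),\quad(A',C_1) \]
  satisfy the inequality with $n=1,1,1,2$. With the signs $+,-,-,+$, the
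  four values of \eqref{eq:Y} add up to $-c$. Thus $c=0$.
\end{proof}

\section{Girth 4}\label{sec:4}

Let $\alpha$ be a 4-cycle. By induction $\Gamma/\alpha$ is full, and by
Lemma~\ref{lem:ext} all its $\bZ$-emms extend to $\Gamma$. So it is
enough to show that $M_\alpha\subset S(\Gamma)$. For $g\le7$ this is
Lemma~\ref{lem:pos} with $X=\Gamma/\alpha$: the extensions of a suitable
$\bZ$-emm differ by elements of $M_\alpha$, and these differences span a
space of dimension $g-4=\dim M_\alpha$.

For $g=8$ the graph $K_\alpha$ has 10 vertices and 13 edges. If it is
planar, its five faces have total length 26. Otherwise it contains a
subdivision of $K_{3,3}$ with at most four extra vertices, whose nine
quadrilaterals have average length at most $4+16/9$. Either way
$K_\alpha$ contains a cycle $\beta$ of length $\le5$, and
Lemma~\ref{lem:two} applies.

\section{Girth 5}\label{sec:5}

\subsection{Reduction to four small graphs}

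Let $\alpha$ be a 5-cycle. No two legs meet, so $K_\alpha$ has five
vertices of degree 2, and the others have degree 3. Compare with the
list in the proof of Lemma~\ref{lem:move}. For $g=6$ it is a pentagon.
For $g=7$ it is a theta graph with $1,2,2$ subdividing vertices on its
paths. For $g=8$ it is a subdivision of $K_4$, as a necklace would need
six subdividing vertices. Each of the four triangles of this $K_4$
carries at least two of them, and the total is ten, so some triangle is
a 5-cycle. It follows that $M_\alpha\subset S(\Gamma)$ for every 5-cycle
$\alpha$. For $g\le7$ this holds by Lemma~\ref{lem:move}, because
5-cycles span $H_1(K_\alpha)$, and for $g=8$ by Lemma~\ref{lem:two}.

Choose a 5-cycle $\beta\subset K_\alpha$, coming from a triangle if
$g=8$. Let $W=\Gamma/\alpha/\beta$, with contracted vertices $v,w$. The
kernel of $I(\Gamma)\to I(W)$ is $M_\alpha+M_\beta$. Indeed, a form in
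the kernel restricts on $\ker\alpha$ to $\beta\lambda$ with
$\lambda\in H_1(K_\beta/\alpha)$, and $\lambda$ lifts to $H_1(K_\beta)$.

Call a $\bZ$-emm of $W$ \emph{good} if $T_\alpha$ and $T_\beta$ both
have type $A_4$. Every cover by cycles gives a good one. Good $\bZ$-emms
extend to $\Gamma$, by two applications of Lemma~\ref{lem:ext}. So it
suffices to show that the span $S'$ of their differences is $I(W)$.

There are at least two edges $e_1,e_2$ from $v$ to $w$. Deleting them
leaves a trivalent graph $W'$. It is the theta graph for $g=6$, and
$K_4$ for $g=7$. For $g=8$, the three subdividing vertices off $\beta$
lie on the other three edges of $K_4$, distributed as $(1,1,1)$ or
$(2,1,0)$, since $(3,0,0)$ would create a cycle of length $\le4$. Then
$W'$ is $K_{3,3}$ or the triangular prism, respectively.

We regard paths from $v$ to $w$ as 1-chains. Let $d$ be the cycle
$e_1-e_2$. The graph $W/d$ is $W'$ with $v$ and $w$ identified, and these
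paths become cycles in it. The kernel of $I(W)\to I(W/d)$ is
$d\cdot H_1(W',\bR)$. By Lemma~\ref{lem:crit}, $I(W/d)$ has dimension
$3,4,6$ for $g=6,7,8$.

Suppose that a cover of $W'$ by cycles has two members through both $v$
and $w$. Write them as differences of paths, $P-P'$ and $R-R'$, and call
$(P,P')$ and $(R,R')$ \emph{good pairs}. We obtain three covers of $W$
by cycles on replacing these two members by
\begin{align*}
  &P-e_1,\quad e_1-e_2,\quad e_2-P',\quad R-R';\\
  &P-e_2,\quad e_2-e_1,\quad e_1-P',\quad R-R';\\
  &P-e_1,\quad e_1-P',\quad R-e_2,\quad e_2-R'.
\end{align*}
Their forms satisfy $q_2-q_1=d(P-P')$, and $q_3-q_1$ restricts to $RR'$
on $W/d$. The roles of the two pairs can be exchanged. So for every good
pair, $S'$ contains $d(P-P')$, and the image of $S'$ in $I(W/d)$
contains $PP'$. We check that in each case the differences $P-P'$ span
$H_1(W')$ and the image is all of $I(W/d)$.

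\subsection{The theta graph}
Any two edges form a good pair. This gives a spanning set of differences
and three independent products.

\subsection{The graph $K_4$}
Let the other vertices be $1,2$. The paths $E=vw$, $P_1=v1w$, $P_2=v2w$,
$N=v12w$ form a basis of $H_1(W/d)$. The cover by triangles gives the
good pairs $(E,P_1)$ and $(E,P_2)$. The cover by quadrilaterals gives
$(P_1,P_2)$ and $(E,N)$. The differences span, and the four products are
independent.

\subsection{The graph $K_{3,3}$}
Let the parts be $\{v,w,u\}$ and $\{1,2,3\}$, and put $P_i=viw$,
$N_{ij}=viujw$. Then $P_1,P_2,P_3,N_{12},N_{13}$ is a basis of
$H_1(W/d)$, and $N_{23}=N_{13}-N_{12}+P_2$. For $\{i,j,l\}=\{1,2,3\}$,
the cycles $viujwl$, $viwj$, $vjul$, $wiul$ are the faces of an
embedding in $\mathbb{RP}^2$. So $(P_i,P_j)$ and $(N_{ij},P_l)$ are good
pairs. The differences span, and the six products with $i<j$ are
independent.

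\subsection{The prism}
Let its triangles be $v12$ and $w34$, joined by the edges $1w$, $23$,
$v4$. A basis of $H_1(W/d)$ is
\[ P=v1w,\quad P'=v4w,\quad R=v23w,\quad N=v21w,\quad N'=v43w. \]
The cycles $v12$, $v1w34$, $v23w4$, $1234w$ are the faces of an
embedding in $\mathbb{RP}^2$, so $(P,N')$ and $(P',R)$ are good pairs.
By the symmetry $(v\,w)(1\,4)(2\,3)$, so are $(P',N)$ and $(P,R)$. The
differences span, and we have four products. We need two more.

Embed the prism in the plane and draw $e_1,e_2$ in the face $P-P'$. This
gives a good $\bZ$-emm $q_0$. The triangles $\theta=N-P$ and
$\theta'=N'-P'$ are disjoint faces. Orient all faces coherently and
replace these two by their difference. The result is a cover, with form
$q_0\pm\theta\theta'$. This form is good, since $\theta\theta'$ vanishes
on $T_\alpha$ and on $T_\beta$. So $\theta\theta'\in S'$.

Now let $q_1$ be obtained by drawing $e_1,e_2$ in the face $P-N'$ of the
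projective embedding. The space $I(W')$ has dimension 1 and is spanned
by $\theta\theta'$. Hence $q_0-q_1$ restricts on $W/d$ to $PP'-PN'$ plus
a multiple of $\theta\theta'$. So the image of $S'$ contains the six
independent forms $PN'$, $P'R$, $P'N$, $PR$, $PP'$, $\theta\theta'$.

\section{Girth 6}\label{sec:6}

The Heawood graph $\Gamma$ is the incidence graph of the Fano plane. Its
vertices are $P_i$ and $L_i$, $i\in\bZ/7$, with $L_i$ joined to
$P_{i+1},P_{i+2},P_{i+4}$. Every edge is the only common edge of two
cycles, so the squares of the coedges are independent and
$\dim I(\Gamma)=36-21=15$.

The group $G=\mathrm{GL}_3(\mathbb F_2)$ acts on $H_1(\Gamma)$ by the
Steinberg representation, which is irreducible. So a nonzero invariant
form is definite, and the $G$-module $S(\Gamma)$ has no trivial summand.
Let $C\subset G$ be the group of translations, of order 7. By the
character table, only two nontrivial irreducible representations of $G$
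have nonzero $C$-invariants. They have dimensions 7 and 8, and their
invariants have dimensions 1 and 2. Therefore $\dim S(\Gamma)^C\ge3$
implies $\dim S(\Gamma)\ge15$.

The hexagon $\alpha=P_0L_6P_1L_0P_2L_5$ is disjoint from its translate
$\beta$ by 3. By Lemma~\ref{lem:move}, $\Gamma$ has a $\bZ$-emm and
$\alpha\beta\in S(\Gamma)$. Restricting a cycle to the plane
$H^1(\Gamma,\bR)^C$ amounts to projecting it to the theta graph
$\Gamma/C$. Both $\alpha$ and $\beta$ project to the cycle with
coefficients $(2,-3,1)$, so $\alpha\beta$ restricts to its square. The
automorphism $i\mapsto2i$ permutes these coefficients cyclically. We
obtain the squares of three pairwise non-proportional linear forms on a
plane, and these are independent. So $\dim S(\Gamma)^C\ge3$, and
$\Gamma$ is full.

This completes the proof of Proposition~\ref{prop} and of
Theorem~\ref{thm:main}.

\section{Type $E_g$}\label{sec:E}

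We prove Theorem~\ref{thm:E}. Let $6\le g\le8$. Suppose first that $U$
has a $\bZ$-emm of type $D_g$, with coordinates $f_j$. View $U$ as a
signed graph, and call a pair $\eps_i\pm\eps_j$ in $U$ a \emph{digon}.
Assume that some vertex $i$ lies on no digon. Then there are signs
$\eta_j$ such that every element of $U$ at $i$ has the form
$\eps_i+\eta_j\eps_j$. The form
\begin{equation}\label{eq:E}
  \frac12\sum_{j\ne i}\Big(f_j-\frac{\eta_j}2f_i\Big)^2+\frac{9-g}8f_i^2
  =\frac12\sum_{j\ne i}f_j(f_j-\eta_jf_i)+f_i^2
\end{equation}
is positive definite and equals 1 on $U$. It is integral because the sum
of all the coordinates is even. Its root lattice has rank $g$ and
determinant $9-g$, so it is $E_g$.

\subsection{$U$ is graphic}
Suppose that two adjacent edges of $K_{g+1}$, say $12$ and $13$, are
missing. Then $q_A-x_1x_2$ is a $\bZ$-emm of type $D_g$ in which the
vertex $x_3$ lies on no digon, and \eqref{eq:E} applies.

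If instead the missing edges form a matching, a $\bZ$-emm has the form
$q_A-\sum t_{ij}x_ix_j$, summed over the matching. Here
$t_{ij}\in\{0,1\}$ by \eqref{eq:two}. If $t_{ij}=t_{lm}=1$ for two
different edges, the form vanishes at $\eps_i+\eps_j-\eps_l-\eps_m$. So
only the types $A_g$ and $D_g$ occur. These systems have more than
$3g-3$ elements, so none of them is cographic.

\subsection{$U$ is not graphic}
We may assume that $U$ is maximal. By Theorem~\ref{thm:main} it has a
$\bZ$-emm, of type $D_g$ or $E_g$. In view of \eqref{eq:E}, the only
case left is type $D_g$ with every vertex on a digon.

The signed graph has no two vertex-disjoint unbalanced cycles, since
these would form an independent set generating a non-primitive
sublattice. So the digons meet pairwise. Hence, with $n=g-1$, we may
label the vertices so that $U$ contains $\eps_0\pm\eps_j$ for
$1\le j\le n$. The signed graph on $1,\dots,n$ is unbalanced, for
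otherwise $U$ would be graphic. Each of its unbalanced cycles passes
through all $n$ vertices, so it is a single cycle without chords. After
relabeling and changing signs, it consists of $\eps_j-\eps_{j+1}$
($1\le j<n$) and $\eps_1+\eps_n$.

Put $s=f_2+\dots+f_n$ and define $g$ integral linear forms by
\[ y_\pm=\tfrac12(f_1\pm f_0-s),\quad y_2=f_2+f_1,\quad y_3=f_3+f_1,
   \quad y_j=f_j\ \ (4\le j\le n). \]
Their sum is $3f_1$. So $(f_1;y)$ maps $\Lambda$ to the standard model
$\{(d;y):\sum y_j=3d\}$ of $E_g$, with the form
$\frac12(\sum y_j^2-d^2)$. The elements of $U$ with $f_1=0$ go to roots
which generate the sublattice $d=0$. The four elements with $f_1=1$ go
to vectors $(1;\one_A)$ with $|A|=3$, which are roots too. Thus the map
is an isomorphism, and it gives a $\bZ$-emm of type $E_g$. \qed

\end{document}
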